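# Crystalline and étale torsion in arbitrary ramification

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $k$ be a perfect field of characteristic $p$, let $W=W(k)$, and let $K/W[1/p]$ be totally ramified of degree $e$, with completed algebraic closure $C$. Fix a uniformizer $\pi$ with Eisenstein polynomial $E$. Let $\mathfrak S=W[[u]]$, with Frobenius $\varphi(u)=u^p$.

For a smooth proper formal scheme $X/\mathcal O_K$, let $D=R\Gamma_\Delta(X/\mathfrak S)$ be its Breuil–Kisin cohomology. Write
$$H^i_{\mathfrak S}=H^i(D),\qquad H^i_{\rm HT}=H^i(D/E),\qquad H^i_{\text{ét}}=H^i_{\text{ét}}(X_C,\mathbb Z_p),$$
$$H^i_{\rm crys}=H^i_{\rm crys}(X_k/W),\qquad H^i_{\rm dR}=H^i_{\rm dR}(X/\mathcal O_K).$$
Quotients and tensor products of complexes are derived, and $D/p^\infty$ means $D$. For $1\le m\le\infty$, let $J=J^i_m$ be the annihilator of the $u$-power torsion in $H^i(D/p^m)$. Define $\gamma=\gamma^i_m$ by $J+(u)=(u,p^\gamma)$.

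### Previous results

Extending work of Fontaine–Messing and Caruso, Min [Min] proved that $H^i_{\mathfrak S}$, $H^i_{\rm HT}$ and $H^i_{\rm crys}$ are isomorphic to base changes of $H^i_{\text{ét}}$ when $ei<p-1$. The best later results that I know are the following.

* Li and Liu [LL] proved $J=\mathfrak S$ and $H^i_{\mathfrak S}\cong H^i_{\text{ét}}\otimes\mathfrak S$ when $e(i-1)<p-1$. They gave a counterexample at the boundary point $(e,i)=(p-1,2)$. For odd $p$, they asked whether $u$-torsion occurs at $(e,i)=(1,p)$, and they guessed the general bound $\gamma^i_\infty\le\log_p\frac{e(i-1)}{p-1}+1$.
* Gabber and Li [GL] proved that the exponent of the crystalline torsion exceeds that of the étale torsion by at most a constant $c(e,i)$. They also bound $\gamma$ by an explicit quantity that grows like $i\log_p(ei)$, and they prove $p^{(\gamma+i)\lfloor e(i-1)/(p-1)\rfloor}\in J$ [GL, §§2–3].

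### New results

Normalize valuations by $v(p)=1$. The torsion of a finitely presented module $M$ over a rank one valuation ring $V$ has the form $\bigoplus_r V/c_r$. Let $\lambda_1(M)\ge\lambda_2(M)\ge\cdots$ be the numbers $v(c_r)$, followed by zeros. For modules over possibly different such rings, put
$$\operatorname{dist}(M,M')=\max_r|\lambda_r(M)-\lambda_r(M')|.$$
The cohomology groups compared below have equal ranks, so distance zero means isomorphism after base change.

A *point* is a local homomorphism $x:\mathfrak S\to V$, where $V$ is the valuation ring of a complete algebraically closed nonarchimedean extension of $\mathbb Q_p$. Put $D_x=D\otimes_{\mathfrak S,x}V$. Finally, set
$$\kappa(e)=\sum_{n\ge0}\min\Big(1,\frac e{p^n(p-1)}\Big),\qquad \kappa^*(e)=\lfloor\log_pe\rfloor+\frac{p+1}{p-1}.$$
The terms with $p^n>e$ sum to less than $p/(p-1)^2\le 2/(p-1)$, so $\kappa\le\kappa^*$.

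**Theorem A.** For all $p$, $K$, $X$ and $i\ge1$:

1. $\operatorname{dist}(H^i_{\rm crys},H^i_{\text{ét}})\le\lfloor(i-1)\kappa(e)\rfloor$.
2. $\operatorname{dist}(H^i_{\rm HT},H^i_{\text{ét}})\le\frac1e\big\lfloor\frac{e(i-1)}{p-1}\big\rfloor$.
3. $\operatorname{dist}(H^i_{\rm dR},H^i_{\text{ét}})\le(i-1)\big(v(e)+\frac{p+1}{p-1}\big)$.
4. $\operatorname{dist}(H^i(D_x),H^i_{\text{ét}})\le(i-1)\kappa^*(e)$ for every point $x$.

We have $\kappa(e)=ep/(p-1)^2$ for $e\le p-1$, and $\kappa(e)>1$ for $e\ge p-1$. Hence the bounds in (1) and (2) vanish exactly when $e(i-1)<p-1$. Outside that range, the theorem bounds every elementary divisor in both directions, whereas the theorem of [GL] bounds the largest one in one direction.

**Theorem B.** For all $i\ge 1$ and $1\le m\le\infty$,
$$\gamma^i_m\le\lfloor(i-1)\kappa(e)\rfloor\qquad\text{and}\qquad p^{\lceil2(i-1)\kappa^*(e)\rceil}\in J^i_m .$$

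By [LL, §2.1], the only obstruction to Min's isomorphism $H^i_{\mathfrak S}\cong H^i_{\text{ét}}\otimes\mathfrak S$ is $u$-torsion in the modules $H^i_{\mathfrak S}/p^m\subset H^i(D/p^m)$. For fixed $p$, Theorem B lowers the bound on its exponent from order $ei^2\log(ei)$ to order $i(1+\log e)$.

The next two theorems prove sharpness. In both, $k=\overline{\mathbb F}_p$.

**Theorem C.** Let $K=W[1/p](\zeta_{p^n})$ with $n\ge1$, and let $i\ge2$. There is a smooth projective $X/\mathcal O_K$ such that $H^a_{\text{ét}}$ is torsion-free for all $a\le i$, while
$$(H^i_{\rm crys})_{\rm tors}\cong(W/p^{n(i-1)})^{f}\quad\text{for some }f\ge1.$$

Here $\kappa(e)=n+\frac1{p-1}$. So for these fields **the constant in Theorem A(1) is exactly optimal when $i\le p-1$**, and in that range the optimal Gabber–Li constant is $c(e,i)=n(i-1)$. In every degree it is optimal up to the factor $1+\frac1{n(p-1)}$. These examples also disprove the guess of Li and Liu (Corollary 8).

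**Theorem D.** Suppose $e\mid p-1$ and $e(i-1)\ge p-1$. There is a smooth projective $X/\mathcal O_K$ of relative dimension $i$ such that:

1. the specialization map $H^i_{\text{ét}}(X_k,\mathbb F_p)\to H^i_{\text{ét}}(X_C,\mathbb F_p)$ is not injective;
2. $H^i_{\mathfrak S}/p$ has nonzero $u$-torsion;
3. none of $H^i_{\mathfrak S}$, $H^i_{\rm HT}$, $H^i_{\rm dR}$, $H^i_{\rm crys}$ is isomorphic to the base change of $H^i_{\text{ét}}$;
4. $\dim_k H^{i-1}_{\rm dR}(X_k)>\dim_{\mathbb F_p} H^{i-1}_{\text{ét}}(X_C,\mathbb F_p)$.

This covers every boundary point $e(i-1)=p-1$. In particular, **over $W$, Min's isomorphisms hold for all $X$ if and only if $i\le p-1$**.

Theorem D answers the degree $p$ question of Li and Liu for prismatic cohomology modulo $p$. I do not decide whether the integral group $H^p_{\mathfrak S}$ itself can have $u$-torsion over $W$ for odd $p$.

## 2. Preliminaries

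We use the following facts from [BS, Theorems 1.8, 9.1, 15.3] and [BMS, Theorem 1.8, Proposition 4.3].

**(P1)** The complex $D$ is perfect and commutes with base change of bounded prisms. Each $H^a(D)[1/p]$ is free over $\mathfrak S[1/p]$. Moreover $\varphi^*D/u\simeq R\Gamma_{\rm crys}(X_k/W)$ and $\varphi^*D/E\simeq R\Gamma_{\rm dR}(X/\mathcal O_K)$.

**(P2)** Put $T=R\Gamma_{\text{ét}}(X_C,\mathbb Z_p)$. Then $D\otimes W(C^\flat)\simeq T\otimes W(C^\flat)$, along a local map of discrete valuation rings $\mathfrak S_{(p)}\to W(C^\flat)$. On the level of sheaves, the nearby cycles of $\mathbb F_p$ are the derived Frobenius invariants of $\Delta_{X_{\mathcal O_C}/A_{\inf}}[1/E]/p$.

**(P3)** We have $D=R\Gamma(X,\Delta)$, where $\mathcal H^b(\Delta/E)\cong\Omega^b_{X/\mathcal O_K}$. The Frobenius $\varphi^*\Delta\to\Delta$ identifies with the natural map $L\eta_E\Delta\to\Delta$.

**Lemma 1.** Let $g:M\to M'$ be a map of finitely presented torsion $V$-modules, and let $0\ne c\in V$. If $c$ kills $\ker g$, then $\lambda_r(M)\le\lambda_r(M')+v(c)$ for all $r$. If $c$ kills $\operatorname{coker}g$, then $\lambda_r(M')\le\lambda_r(M)+v(c)$ for all $r$.

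*Proof.* For $b\in V$, the minimal number of generators of $bM$ is $\#\{r:\lambda_r(M)>v(b)\}$. Over a valuation ring, the minimal number of generators cannot increase on passing to a finitely generated submodule or to a quotient. So $\lambda_r$ cannot increase on passing to a finitely presented subquotient. Also $\lambda_r(cM)=\max(0,\lambda_r(M)-v(c))$. In the first case $cM$ is a quotient of $g(M)$. In the second case $cM'\subset g(M)$. ∎

**Lemma 2.** Let $Q$ be the cone of $\varphi^*D\to D$. For every $E$-torsion-free $\mathfrak S$-module $R$ and every $a\ge0$, the group $H^a(Q\otimes R)$ is killed by $E^a$.

*Proof.* Represent $\Delta$ by a bounded complex $\mathcal K$ of $E$-torsion-free sheaves in nonnegative degrees. This is possible because $\Delta$ is bounded and $\Delta/E$ lies in nonnegative degrees.

The images of the $E^s\mathcal K$, for $s\ge0$, form a finite filtration of $\mathcal K/\eta_E\mathcal K$. Its $s$-th graded piece is zero in degrees below $s$. In degree $s$ it is $(\mathcal K/E)^s$ modulo cycles, and in higher degrees it is $\mathcal K/E$. So it represents $\tau^{>s}(\Delta/E)$.

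Thus $Q$ has a finite filtration whose graded pieces are the complexes of $\mathcal O_K$-modules $G_s=R\Gamma(X,\tau^{>s}(\Delta/E))$. Each $G_s$ is an iterated extension of the complexes $R\Gamma(X,\Omega^b)[-b]$ with $b>s$. These are computed by bounded Čech complexes of flat $\mathcal O_K$-modules in degrees $\ge b$. Therefore
$$G_s\otimes_{\mathfrak S}R=G_s\otimes_{\mathcal O_K}R/E$$
has cohomology in degrees $>s$, and this cohomology is killed by $E$. Only $s=0,\dots,a-1$ contribute to $H^a$. ∎

## 3. Proof of Theorems A and B

Put $j=i-1$ and $J=J^i_m$. We move a point by two operations. Taking Frobenius roots approaches the étale cohomology, with a controlled error. Small translations change nothing.

### Frobenius roots

A point is determined by its restriction to $W$ and by the image of $u$, which can be any element of the maximal ideal. So every point $x$ has a *tower*: a sequence of points $x_0=x,x_1,x_2,\dots$ with $x_{n-1}=x_n\circ\varphi$. The *cost* of the tower is $\sum_{n\ge1}v(x_n(E))$.

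**Proposition 3.** If $x$ has a tower of finite cost $c$, then
$$\operatorname{dist}(H^i(D_x),H^i_{\text{ét}})\le jc\qquad\text{and}\qquad v(x(J))\le jc.$$

*Proof.* Finite cost forces $x(u)\neq0$, so $v(x_n(u))\to0$. Put
$$M_n=H^i(D_{x_n})_{\rm tors},\qquad N_n=\operatorname{im}\big(H^i(D)[p^\infty]\otimes_{x_n}V\to M_n\big).$$
Since $D_{x_{n-1}}=(\varphi^*D)_{x_n}$ and $\varphi$ is flat, Frobenius induces maps $M_{n-1}\to M_n$ and $N_{n-1}\to N_n$.

By Lemma 2 with $R=V$, the kernel of $M_{n-1}\to M_n$ is killed by $x_n(E)^j$.

By Lemma 2 with $R=\mathfrak S/p^l$, the cokernel of $\varphi^*H^j(D/p^l)\to H^j(D/p^l)$ is killed by $E^j$. For large $l$, the Bockstein maps $H^j(D/p^l)$ onto $H^i(D)[p^\infty]$, compatibly with Frobenius. So the cokernel of $N_{n-1}\to N_n$ is killed by $x_n(E)^j$.

Lemma 1 now gives, for all $r$ and $n$,
$$\lambda_r(N_n)-jc\ \le\ \lambda_r(N_0)\ \le\ \lambda_r(M_0)\ \le\ \lambda_r(M_n)+jc.\tag{1}$$

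A perfect complex over a discrete valuation ring is determined by its cohomology. So by (P2), $D$ and $T\otimes\mathfrak S$ become isomorphic over $\mathfrak S_{(p)}$. Clearing denominators gives maps between them in both directions, whose composites are multiplication by some $g\in\mathfrak S\setminus p\mathfrak S$.

The resulting map $M_n\to(H^i_{\text{ét}})_{\rm tors}\otimes V$ has kernel killed by $x_n(g)$. Its restriction to $N_n$ has cokernel killed by $x_n(g)$. Modulo $p$, the element $g$ is a unit times a power of $u$, so $v(x_n(g))\to0$. By Lemma 1, both $\lambda_r(M_n)$ and $\lambda_r(N_n)$ tend to $\lambda_r(H^i_{\text{ét}})$. The first assertion now follows from (1).

The argument for the second assertion follows [LL] and [GL]. Let $M=H^i(D/p^m)[u^\infty]$. By Lemma 2, $E^j$ kills the kernel of $\varphi^*M\to M$. Hence
$$E^jJ\subset\operatorname{Ann}(\varphi^*M)=\varphi(J)\mathfrak S.$$
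This gives $v(x_{n-1}(J))\le v(x_n(J))+jv(x_n(E))$. Finally $v(x_n(J))\to0$, because $J$ contains a power of $u$. ∎

### Small translations

The next lemma is a form of the crystal property behind the Berthelot–Ogus comparison.

**Lemma 4.** Let $y,y':\mathfrak S\to V$ be points that agree on $W$ and satisfy
$$v(y(E))\ge\tfrac1{p-1},\qquad v(y(u)-y'(u))\ge\tfrac1{p-1}.$$
Put $x=y\circ\varphi$ and $x'=y'\circ\varphi$. Then $D_x\simeq D_{x'}$ and $x(J)V=x'(J)V$.

*Proof.* Let $A=W[[u_1,u_2]]$ with $\varphi(u_a)=u_a^p$. Let $B=A\{(u_1-u_2)/E(u_1)\}^\wedge$ be the prismatic envelope. In $B$ the distinguished element $E(u_2)$ is a multiple of $E(u_1)$, hence a unit multiple [BS, Lemma 2.24]. So the construction is symmetric in $u_1,u_2$.

The two maps of prisms $p_1,p_2:\mathfrak S\to B$ are completely flat by [BS, Proposition 3.13]. They are flat because $\mathfrak S$ is noetherian and $B$ is complete. They induce the same map $\mathcal O_K\to B/E$, so $p_1^*D\simeq p_2^*D$ by base change.

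The $u$-power torsion of $H^i(D/p^m)$ is its $(p,E)$-power torsion; for $m=\infty$ this uses (P1). This submodule and its annihilator commute with flat base change. Hence $p_1(J)B=p_2(J)B$.

It remains to find a ring map $z:B\to V$ with $zp_1=x$ and $zp_2=x'$. Let $P$ be the $p$-completed divided power envelope of $A$ along $(E(u_1),u_1-u_2)$. This sequence is regular modulo $p$, so $(P,(p))$ is a prism [BS, §2.5]. In $P$, the element $\varphi(E(u_1))$ is $p$ times a unit, and $\varphi(u_1-u_2)\in pP$. Thus $\varphi:A\to P$ extends to $B\to P$.

The ideal $\{v\ge\frac1{p-1}\}$ of $V$ has divided powers. So the map $A\to V$ given by $(y,y')$ extends to $P$. Take $z$ to be the composite $B\to P\to V$. ∎

### Choosing the tower

Let $c(x)$ be the infimum of the costs of towers of $x$ and of the points $x'$ related to $x$ as in Lemma 4. By that lemma, both inequalities of Proposition 3 hold with $c=c(x)$, provided $c(x)$ is finite.

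**Lemma 5.** Write $x=y\circ\varphi$ and $r=v(y(u))\in(0,\infty]$. Then $c(x)\le\kappa(e)$, except possibly when $r<\frac1{p-1}$ and $er=p^n$ for an integer $n\ge0$. In that case
$$c(x)\le\max(n,v(e))+\tfrac{p+1}{p-1}.$$
In all cases $c(x)\le\kappa^*(e)$.

*Proof.* In a tower with $x_1=y$ we have $v(x_{n+1}(u))=r/p^n$. Since $E$ is Eisenstein, $v(x_{n+1}(E))=\min(1,er/p^n)$ unless $er=p^n$. If this equality holds for no $n\ge0$, the cost is
$$s(r)=\sum_{n\ge0}\min(1,er/p^n).$$
The function $s$ is continuous and increasing, and $s(\frac1{p-1})=\kappa(e)$. This settles the non-exceptional case with $r<\frac1{p-1}$.

If $r\ge\frac1{p-1}$, Lemma 4 lets us replace $y(u)$ by any element of valuation $r'>\frac1{p-1}$. Let $r'$ decrease to $\frac1{p-1}$ through rationals with $er'\notin p^{\mathbb Z}$. This gives $c(x)\le\kappa(e)$.

In the exceptional case, put $a=x_{n+1}(u)$ and $\rho=1/(p^n(p-1))$. Then $v(a)=1/e<\rho$. View $E$ as a polynomial over $V$ through $x_{n+1}|_W$, and expand $E(a+t)=\sum_b E_bt^b$. The coefficient $E_b$ is a $W$-linear combination of $1,a,\dots,a^{e-b}$, with last coefficient $\binom eb$. For $b\ge1$ the nonzero terms have distinct valuations modulo $\mathbb Z$, so
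$$v(E_b)\le v\tbinom eb+1.$$
Take $b=p^l$ with $l=\min(n,v(e))$. Then $v\binom eb=v(e)-l$ and $b\rho\le\frac1{p-1}$. The residue field of $V$ is infinite, so some $t$ with $v(t)=\rho$ satisfies
$$v(E(a+t))=\min_{b}\big(v(E_{b})+b\rho\big)\le v(e)-l+1+\tfrac1{p-1}.$$

Define $x'_{n+1}$ by replacing $a$ with $a+t$, and complete it to a tower $(x'_\bullet)$. Put $y'=x'_1$. Then $v(y(E))\ge1$, and
$$v(y'(u)-y(u))=v\big((a+t)^{p^n}-a^{p^n}\big)\ge\min(1,p^n\rho)=\tfrac1{p-1}.$$
So Lemma 4 applies. The new tower has cost $n+v(E(a+t))+\frac1{p-1}$, which gives the stated bound. Finally $p^n=er<e$, so $\max(n,v(e))\le\lfloor\log_pe\rfloor$. ∎

*Proof of Theorem A.* Part (4) follows from Lemma 5.

The crystalline point has $r=\infty$, so $c(x)\le\kappa(e)$. The Hodge–Tate point has $r=1/(ep)$, so $c(x)\le s(r)=\frac1{p-1}$. The two distances lie in $\mathbb Z$ and $\frac1e\mathbb Z$ respectively. This gives (1) and (2).

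The de Rham point has $r=1/e$. If $e>p-1$, it is exceptional with $n=0$. Otherwise $c(x)\le\kappa(e)\le\frac p{p-1}$. This gives (3). ∎

*Proof of Theorem B.* At the crystalline point, $v(x(J))=\gamma$. This proves the first bound.

Let $N=\lceil2j\kappa^*(e)\rceil$. Then $v(x(J^2))\le N$ at every point $x$. Every discrete valuation ring of $\operatorname{Frac}\mathfrak S$ dominating $\mathfrak S$ gives a point, and $J$ contains a power of the maximal ideal. By the valuative criterion, $p^N$ lies in the integral closure $\overline{J^2}$.

The Briançon–Skoda theorem [LS] states that $\overline{I^d}\subset I$ for every ideal $I$ of a regular local ring of dimension $d$. Hence $p^N\in J$. ∎

## 4. From quotient stacks to projective schemes

From now on $k=\overline{\mathbb F}_p$, and $\mathbb P(R)$ denotes the space of lines in $R$. We use the construction of Godeaux, Serre and Raynaud in the following form. Crystalline cohomology of stacks is defined by descent, as in [ABM, §2].

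**Lemma 6.** Let a finite flat $\mathcal O_K$-group scheme $\mathcal G$ act linearly on a projective space. Let $F$ be a stable flat complete intersection in it, with $[F/\mathcal G]$ smooth over $\mathcal O_K$. Let $d\ge1$.

Then there are a representation $R$ and a stable closed subscheme $Y\subset F\times\mathbb P(R)$ on which $\mathcal G$ acts freely, such that $X=Y/\mathcal G$ is smooth and projective of relative dimension $d$. Moreover, for $a<d$:

(a) $H^a(F_k,\mathcal O)\to H^a(Y_k,\mathcal O)$ is an isomorphism.

(b) If $F=\operatorname{Spec}\mathcal O_K$, then $H^a(X)\cong\bigoplus_{b\ge0}H^{a-2b}(B\mathcal G)$. This holds both for crystalline cohomology of the special fibre and for $p$-adic étale cohomology of the geometric generic fibre.

*Proof.* Take a faithful representation $R_0$. Put $R=(\operatorname{End}(R_0)\oplus\mathcal O_K)^{d+1}$, where $\mathcal G$ acts on $\operatorname{End}(R_0)$ by left multiplication. The action on $P=F\times\mathbb P(R)$ is free on the open set $P^\circ$ where at least one block lies in $\mathrm{GL}(R_0)\times\mathbb G_m$. The complement of $P^\circ$ has fibrewise codimension $d+1$.

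For sufficiently divisible $m$, the invariant sections of $\mathcal O(m,m)$ embed the quotient scheme $P/\mathcal G$ in a projective space. Its open subscheme $P^\circ/\mathcal G$ is smooth, being open in $[P/\mathcal G]$. By Bertini, $\dim P_k-d$ general hyperplanes cut the special fibre transversally inside $P^\circ/\mathcal G$. Lift them to $\mathcal O_K$ to define $X$, and let $Y$ be its preimage in $P$.

Since $P_k$ is Cohen–Macaulay and equidimensional, for large $m$ we have $H^a(P_k,\mathcal O(-tm,-tm))=0$ for all $t\ge1$ and $a<\dim P_k$. The Koszul resolution of $\mathcal O_{Y_k}$ then gives (a).

In (b), $Y$ is a complete intersection in $\mathbb P(R)$, and $X\to[\mathbb P(R)/\mathcal G]$ induces isomorphisms in degrees $<d$. For étale cohomology this is weak Lefschetz for $Y_C$ together with Hochschild–Serre. For crystalline cohomology it is the Lefschetz theorem for quotients of complete intersections in [ABM, §§5–6]. The projective bundle formula finishes the proof. ∎

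## 5. Proof of Theorem C

Put $j=i-1$ and $q=p^{nj}$. Fix $f>i$, and put $\mathbb F=\mathbb F_{p^f}$ and $O=W(\mathbb F)/q$. We view $\mathbb F^\times$ inside $O^\times$ by Teichmüller lifts.

The starting point is the degenerating map $\mathbb Z/p^n\to\mu_{p^n}$, used in [BMS, §2] and [LL]. Define $p$-divisible groups over $\mathcal O_K$ by
$$\mathcal H=\mu_{p^\infty},\qquad \mathcal H'=(\mu_{p^\infty}\times\mathbb Q_p/\mathbb Z_p)/\langle(\zeta_{p^n},p^{-n})\rangle,$$
and let $\theta:\mathcal H'\to\mathcal H$ be the map $(z,w)\mapsto z^{p^n}$.

On $C$-points, $\theta$ is surjective with kernel $\mathbb Q_p/\mathbb Z_p$. It is therefore surjective on $q$-torsion points. On the special fibre, $\mathcal H'_k\cong\mu_{p^\infty}\times\mathbb Q_p/\mathbb Z_p$, and $\theta$ is $p^n$ times the first projection. We construct a group scheme whose degree $i$ cohomology is dual to $f$ copies of the cokernel of $\theta^{\otimes j}$.

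### The group scheme

Let $\mathcal B=\mathcal H'[q]\times\mathcal H[q]$, and view $\theta$ as a square-zero endomorphism of $\mathcal B$. Put
$$L=O[t_1,\dots,t_j]/(t_1^2,\dots,t_j^2,\ t_1t_2\cdots t_j),$$
$$\mathcal A_1=L\otimes_{\mathbb Z/q}\mathcal B,\qquad \mathcal A_a=O\otimes_{\mathbb Z/q}\mathcal B\quad(2\le a\le j).$$
Each $\mathcal A_a$ is a product of copies of $\mathcal B$. Three finite groups act on it.

* An element $b\in U=O^j$ acts by $1+b_a\theta$. On $\mathcal A_1$ it also multiplies $L$ by $\prod_l(1-b_lt_l)$.
* An element $s\in S=(\mathbb F^\times)^j$ acts by $s_a^{-1}$ on the $\mathcal H'$-part and by $1$ on the $\mathcal H$-part. On $\mathcal A_1$ it also acts on $L$ by the ring automorphism $t_l\mapsto s_lt_l$.
* An element $z\in Z=\{z\in(\mathbb F^\times)^j:\prod_l z_l=1\}$ acts by the scalar $z_a$.

Conjugation by $s$ sends $b$ to $(s_ab_a)_a$, and $Z$ commutes with $U$ and $S$. So we can define
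$$\Gamma=Z\times(U\rtimes S),\qquad \mathcal G=(\mathcal A_1\times\dots\times\mathcal A_j)\rtimes\Gamma.$$

**Proposition 7.** We have $H^a_{\text{ét}}(B\mathcal G_C,\mathbb Z_p)=0$ for $0<a\le i$. We have $H^a_{\rm crys}(B\mathcal G_k)=0$ for $0<a<i$, and $H^i_{\rm crys}(B\mathcal G_k)\cong(W/q)^f$.

*Proof.* We treat both theories at once. Let $\mathcal C(\mathcal A)$ denote either $R\Gamma_{\text{ét}}(B\mathcal A_C,\mathbb Z_p)\otimes W$ or $R\Gamma_{\rm crys}(B\mathcal A_k/W)$. The base point gives a splitting $\mathcal C=W\oplus\widetilde{\mathcal C}$.

In either theory, $B(\mathbb Z/q)$ and $B\mu_q$ have cohomology ring $W[c]/(qc)$, with $c$ of degree $2$. For constant groups this is group cohomology. For crystalline cohomology of $B\mu_q$, use its lift to $W$. The group $\mu_q$ is linearly reductive and the cotangent complex is $(\mathcal O/q)[-1]$, so the Hodge cohomology is $W[c]/(qc)$, concentrated in even degrees.

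Suppose the relevant fibre of $\mathcal A$ is a product of copies of these two groups. By Künneth, $\widetilde{\mathcal C}(\mathcal A)$ has finite length cohomology groups, in degrees $\ge2$. Bocksteins and Chern classes give a natural isomorphism
$$H^2(\mathcal C(\mathcal A))=\operatorname{Hom}_W(M(\mathcal A),W/q).$$
Here $M(\mathcal A)=\mathcal A(C)\otimes W$ in the étale case, and $M(\mathcal A)=(\mathcal A(k)\oplus\operatorname{Hom}(\mu_q,\mathcal A_k))\otimes W$ in the crystalline case. Moreover, the algebra $H^*(\mathcal C/p)$ is generated by $H^1(\mathcal C/p)=H^2(\mathcal C)[p]$ and by $H^2(\mathcal C)/p$.

*Step 1: if $O$ acts on $\mathcal A$, then $(\widetilde{\mathcal C}(\mathcal A)/p)^{\mathbb F^\times}$ lies in degrees $\ge f$.* This is Quillen's argument [Q].

The characters of $\mathbb F^\times$ in degree $a>0$ have the form $z\mapsto z^{-(p^{l_1}+\dots+p^{l_t})}$ with $1\le t\le a$. Suppose one is trivial. Read the $l$'s modulo $f$, and repeatedly combine $p$ equal powers into one. We obtain a positive multiple of $p^f-1$ in which each of $1,p,\dots,p^{f-1}$ occurs at most $p-1$ times. Each must then occur exactly $p-1$ times. Hence $a\ge t\ge f(p-1)$.

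*Step 2: reduction to coinvariants.* By descent and Künneth,
$$\mathcal C(\mathcal G)=\bigoplus_{I\subset\{1,\dots,j\}}R\Gamma\Big(\Gamma,\bigotimes_{a\in I}\widetilde{\mathcal C}(\mathcal A_a)\Big).$$
The groups $Z$ and $S$ have order prime to $p$. The summand for $I=\emptyset$ is $R\Gamma(U,W)^S$. By Step 1 for the constant group $O$, and Nakayama's lemma, it has no cohomology in degrees $1,\dots,i$.

If $I$ is nonempty and proper, then $Z$ surjects onto $(\mathbb F^\times)^I$. By Step 1 again, that summand has no cohomology in degrees $\le i$.

For the remaining summand, note that $\tau^{\le2}\widetilde{\mathcal C}(\mathcal A_a)=R\operatorname{Hom}_W(M(\mathcal A_a),W)[-1]$. So the full tensor product starts in degree $j+1=i$, where its cohomology is the $W/q$-dual of
$$N=M(\mathcal A_1)\otimes_W\dots\otimes_WM(\mathcal A_j).$$
Consequently $H^a(\mathcal C(\mathcal G))=0$ for $0<a<i$, and $H^i(\mathcal C(\mathcal G))=\operatorname{Hom}_W(N_\Gamma,W/q)$.

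*Step 3: computation of $N_\Gamma$.* The ring $O\otimes W$ is a product of copies of $W/q$, indexed by the $f$ embeddings $\tau:\mathbb F\to k$. So $N$ decomposes according to tuples $(\tau_1,\dots,\tau_j)$. The group $Z$ acts on a summand by $\prod_a\tau_a(z_a)$. This character is trivial exactly when all $\tau_a$ agree. Hence
$$N_Z=\bigoplus_\tau L_\tau\otimes_W M(\mathcal B)^{\otimes j},\qquad L_\tau=L\otimes_{O,\tau}W/q.$$

Write $\theta_a$ for $\theta$ acting on the $a$-th tensor factor. For $b\in O$ we have
$$(1-bt_a)(1+b\theta_a)-1=b(\theta_a-t_a)(1-bt_a).$$
So taking $U$-coinvariants imposes exactly the relations $t_a=\theta_a$. By the definition of $L$, each summand becomes $M(\mathcal B)^{\otimes j}/\operatorname{im}(\theta_1\cdots\theta_j)$.

Taking $S$-coinvariants removes all tensors having an $\mathcal H'$-factor. Therefore
$$N_\Gamma=\operatorname{coker}\big(\theta^{\otimes j}:M(\mathcal H'[q])^{\otimes j}\to M(\mathcal H[q])^{\otimes j}\big)^{\oplus f}.$$
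In both theories $M(\mathcal H[q])\cong W/q$. In the étale case $\theta$ is surjective, so $N_\Gamma=0$. In the crystalline case the image of $\theta$ is generated by $p^n$, so $N_\Gamma=(W/p^{nj})^f$. ∎

Theorem C follows from Proposition 7 and Lemma 6(b) with $d=i+2$. ∎

**Corollary 8.** For odd $i\ge3$, this $X$ satisfies $\gamma^i_\infty+\gamma^{i+1}_\infty\ge n(i-1)$. So the guess of Li and Liu is false, and both bounds in Theorem B have the right order of growth in $i$ and $n$.

*Proof.* For odd $i$ the construction gives $H^i_{\text{ét}}=0$. By (P1) and (P2), $H^i_{\mathfrak S}$ then has finite length. In the exact sequence
$$0\to H^i_{\mathfrak S}/u\to H^i(D/u)\to H^{i+1}_{\mathfrak S}[u]\to0,$$
the outer terms are killed by $p^{\gamma^i_\infty}$ and $p^{\gamma^{i+1}_\infty}$. The middle term is a Frobenius twist of $H^i_{\rm crys}$. This proves the inequality. The guess would bound the sum by $2n+2\log_pi$, which is smaller for large $i$. ∎

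## 6. Proof of Theorem D

Put $h=(p-1)/e$, so that $i>h$. Let $G=\mathbb Z/p$, and fix a nonzero class $\xi\in H^i(G,\mathbb F_p)$. We construct a $G$-torsor over $X$ for which $\xi$ survives on the special fibre and vanishes on the generic fibre.

### Step 1: a hyperplane arrangement

Since $k$ is algebraically closed, $K$ is the degree $e$ subextension of $W[1/p](\zeta_p)$. So $\Lambda=W[\zeta_p]$ is free of rank $h$ over $\mathcal O_K$. Let $G$ act on it by multiplication by $\zeta_p$. With $\nu=\zeta_p-1$, we have $\Lambda/\pi=k[\nu]/\nu^h$.

Let $\ell:\Lambda\to\mathcal O_K$ be the coefficient of $\nu^{h-1}$ in the basis $1,\nu,\dots,\nu^{h-1}$. For $a\in\mathbb Z/p$, put $\ell_a=\ell\circ\zeta_p^a$. Modulo $\pi$, the forms $\ell\circ\nu^s$ with $0\le s<h$ are a basis of the dual, and
$$\ell_a\equiv\sum_{s<h}\binom as\,\ell\circ\nu^s.$$
Since $h<p$, the Vandermonde determinant shows that *any $h$ of the forms $\ell_a$ are a basis of $\Lambda^\vee$*. These forms embed $\Lambda$ as a direct summand of $\mathcal O_K^p$, with $G$ acting by cyclic shifts.

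### Step 2: a smooth stack

For a power $q$ of $p$, let $F_q\subset\mathbb P^{p-1}$ be the preimage of $\mathbb P(\Lambda)$ under $[w_a]\mapsto[w_a^q]$. It is a flat complete intersection. It carries an action of $\mathcal G_q=(\mu_q)^p\rtimes G$.

We claim that $[F_q/\mathcal G_q]$ is smooth. It has the smooth cover $(F_q\times\mathbb G_m^p)/(\mu_q)^p$. Let $s_a$ be the coordinates on $\mathbb G_m^p$, and put $y_a=w_a/s_a$ and $t_a=s_a^q$. The cover becomes
$$\{([y],t)\in\mathbb P^{p-1}\times\mathbb G_m^p:\ (t_ay_a^q)_a\in\Lambda\}.$$
By Step 1, at most $h-1$ of the $y_a$ vanish at any point. Also, any $p-h$ coordinate vectors form a basis of $\mathcal O_K^p/\Lambda$. So the $p-h$ defining equations have a Jacobian of full rank in the variables $t_a$. This proves the claim.

### Step 3: vanishing on the generic fibre

We show that $\xi$ vanishes on $[F_q/\mathcal G_q]_C$ for large $q$. The idea is that root stacks approximate the complement of a divisor; compare [CSST]. Choose an embedding $K\hookrightarrow\mathbb C$, and use singular cohomology with $\mathbb F_p$-coefficients.

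Let $\mathcal U\subset\Lambda_{\mathbb C}$ be the complement of the hyperplanes $\ell_a=0$. The group $G$ acts freely on $\mathcal U$, so $\mathcal U/G$ is a smooth affine variety of dimension $h<i$. By the Andreotti–Frankel theorem, $H^i(\mathcal U/G)=0$.

Let $\mathcal U_q\to\mathcal U$ be the $(\mu_q)^p$-covering obtained by extracting $q$-th roots of all coordinates. The equivariant maps $\mathcal U_q\to F_q$ are compatible with the transition maps $w_a\mapsto w_a^p$. It suffices to prove that
$$\varinjlim_q H^*_{(\mu_q)^p}(F_q)\longrightarrow H^*(\mathcal U)\tag{2}$$
is an isomorphism. Indeed, Hochschild–Serre for $G$ then gives $\varinjlim_q H^i_{\mathcal G_q}(F_q)=H^i(\mathcal U/G)=0$.

Both sides of (2) have Leray spectral sequences over $\mathbb P(\Lambda)(\mathbb C)$. This space is compact, so its sheaf cohomology commutes with filtered colimits. We may therefore check (2) over a small polydisc $\Omega$, in which the arrangement consists of $r<h$ coordinate hyperplanes.

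The part of $\mathcal U$ over $\Omega$ is homotopy equivalent to $(S^1)^{r+1}$. Its fundamental group is generated by the loops around the $r$ hyperplanes and by the scaling circle. Their monodromies in $(\mu_q)^p$ are $r$ coordinate vectors and the diagonal vector. These span a subgroup $(\mathbb Z/q)^{r+1}$.

The part of $F_q$ over $\Omega$ is a disjoint union of polydiscs. They are permuted transitively, with this subgroup as stabilizer. So the local map is
$$\varinjlim_qH^*((\mathbb Z/q)^{r+1},\mathbb F_p)\to H^*(\mathbb Z^{r+1},\mathbb F_p).$$
It is an isomorphism, because the transition maps preserve the degree one generators and kill the degree two generators. This proves (2).

### Step 4: survival on the special fibre

Fix $q$ as in Step 3, and put $\mu=(\mu_q)^p$. Apply Lemma 6 to $(F_q,\mathcal G_q)$ with $d=i$, obtaining $Y$ and $X$. Then $X'=Y/\mu\to X$ is an étale $G$-torsor. It pulls $\xi$ back to a class in $H^i_{\text{ét}}(X,\mathbb F_p)=H^i_{\text{ét}}(X_k,\mathbb F_p)$. The classifying map factors through $[F_q/\mathcal G_q]$, so this class vanishes on $X_C$.

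Taking $\mu$-invariants is exact. For $a<i$, Lemma 6(a) therefore gives
$$H^a(X'_k,\mathcal O)=H^a(F_{q,k},\mathcal O)^\mu=H^a(\mathbb P(\Lambda)_k,\mathcal O).$$
For a proper scheme over the algebraically closed field $k$, the Artin–Schreier sequence embeds $H^a_{\text{ét}}(-,\mathbb F_p)$ in $H^a(-,\mathcal O)$. So $X'_k$ is connected, and $H^a_{\text{ét}}(X'_k,\mathbb F_p)=0$ for $0<a<i$. By Hochschild–Serre, $H^i(G,\mathbb F_p)\to H^i_{\text{ét}}(X_k,\mathbb F_p)$ is injective. This proves (1).

### Step 5: consequences

The unit $\mathbb F_p\to\Delta/p$ sends $\xi$ to a class $\xi'\in H^i(D/p)$. This class is nonzero, because its image under
$$H^i(D/p)\to H^i_{\rm dR}(X_k)\to H^i(X_k,\mathcal O)$$
is the Artin–Schreier image of $\xi$.

By (P2), after base change to $C^\flat$ the unit factors through the nearby cycles of $\mathbb F_p$. As $\xi$ vanishes on $X_C$, the class $\xi'$ vanishes in $H^i(D/p)\otimes C^\flat$. So $\xi'$ is killed by a power of $u$.

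Since $\dim X_k=i$, we have $H^{i+1}_{\text{ét}}(X_k,\mathbb F_p)=0$. Hence $\xi$ lifts to $H^i_{\text{ét}}(X_k,\mathbb Z_p)$, and $\xi'$ lies in the submodule $H^i_{\mathfrak S}/p$. This proves (2). It also proves (3) for $H^i_{\mathfrak S}$, since $(H^i_{\text{ét}}\otimes\mathfrak S)/p$ has no $u$-torsion.

Finally, represent $D$ by a bounded complex of finite free modules, with differential $\partial:D^{i-1}\to D^i$. Let $r_0,r_1,r_2$ be the ranks of $\partial$ over $\operatorname{Frac}\mathfrak S$, $k((u))$ and $k$. The $u$-torsion in $H^i(D/p)$ means that $r_2<r_1$.

By (P2), the torsion of $H^i_{\text{ét}}$ has exactly $r_0-r_1$ cyclic summands. By (P1), $\partial$ has rank $r_0$ over $V[1/p]$ at every point $x$. So the torsion of $H^i(D_x)$ has $r_0-r_2>r_0-r_1$ cyclic summands. This proves the rest of (3).

The rank of the preceding differential cannot increase from $k((u))$ to $k$. So $r_2<r_1$ also gives
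$$\dim H^{i-1}(D\otimes k)>\dim H^{i-1}(D\otimes k((u))),$$
which is (4). ∎
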